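# Exact level ordering and isospin gap of a multi-component Bose system with anisotropic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional bosons, on a ring or in an arbitrary trap, with a δ-function interaction of strength $c$ within each component and $c'$ between different components. For $c'<c$ and any number of components, the lowest energy at fixed populations rises strictly whenever the populations are made more unequal. For two components coupled by a Rabi field $\Omega$, every state that is odd under exchange of the components lies at least $2\Omega$ above the ground state if $c'\le c$, and this bound fails for every $c'>c$. The results hold for all particle numbers and coupling strengths, without integrability. They carry over to the Bose–Hubbard model on any finite connected graph.

---

Exact knowledge of interacting gases in one dimension comes mainly from the Bethe ansatz [1,2] and from ordering theorems of the Lieb–Mattis type [3]. Li, Gu, Ying and Eckern [4] applied the Bethe ansatz to two-component bosons on a ring. They found a ferromagnetic ground-state multiplet, split by a Rabi field, and three elementary excitations: holons, antiholons and isospinons. The ferromagnetism was proved for general isospin-independent forces [5,6], and the isospinon dispersion is now known in detail [7,8]. All of this work requires equal intra- and inter-component couplings. Away from that point the standard description is mean-field theory [9]. Positivity arguments have determined the ground-state spin of the spin-1 Bose–Hubbard model [10] and of a special two-component lattice model [11].

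More is known for spins fixed on a graph, where the Lee–Yang property [12] has recently been turned into spectral information. Jiang [13] proved that the lowest XXZ energies are convex, and hence ordered, in the magnetization. Rayudu and Takahashi [14] bounded the gap of Lee–Yang Hamiltonians in a field, and Bravyi, Gosset, Liu and Wong [15] obtained the sharp constant using the Schwarz lemma; see also [16]. Neither statement survives as it stands when the spins move. Convexity can fail, as an example below shows, and the density excitations of a gas are gapless. To our knowledge, neither the full level ordering nor an isospin gap has been established for the anisotropic gas.

Here we prove both, removing the restrictions of [4] to isotropic couplings and to a uniform system. The use of zero-free polynomials is taken from [12–15]. Three further steps make it work for a gas. Bose symmetry converts the anisotropy into an XY exchange. The motion of the particles only forms positive mixtures of isospin states, so that convex inequalities survive it. Finally, a perturbation localized where all particles meet makes the ordering strict.

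Consider $N\ge2$ bosons with $r$ components, in units $\hbar=2m=1$:

$$
H=-\sum_{i}\partial_i^2+U(x_1,\dots,x_N)+2\sum_{i<j}c_{ij}\,\delta(x_i-x_j)-\Omega\sum_i\sigma_i^x . \tag{1}
$$

Here $c_{ij}=c$ if particles $i$ and $j$ belong to the same component, and $c_{ij}=c'$ otherwise. Both constants may have either sign, and we write $\epsilon=c-c'$. The particles move on a ring or on the line. The function $U$ is real, symmetric, locally bounded and bounded below, and on the line it tends to $+\infty$ at infinity. It contains the trap and any further component-independent interaction. The Rabi term, with $\Omega\ge0$, is present only for $r=2$, where the components are the eigenstates of $\sigma^z$. The model of [4] is the case $r=2$, $U=0$, $\epsilon=0$, $c>0$.

For $\Omega=0$ the populations are conserved. Let $E(N_1,\dots,N_r)$ be the lowest energy at given populations. Our first result is that, for $c'<c$,

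$$
E(N_1+1,N_2-1,N_3,\dots,N_r)>E(N_1,N_2,N_3,\dots,N_r)\qquad\text{whenever } N_1\ge N_2\ge1 . \tag{2}
$$

By symmetry the same holds for every pair of components. Thus $E$ is strictly increasing in the majorization order of the populations.

For $r=2$, the flip $R=\prod_i\sigma_i^x$ exchanges the components and commutes with $H$. Let $\Delta$ be the lowest energy with $R=-1$, measured from the ground-state energy. This is the threshold for exciting the ground state with the isospin density $\sum_i\sigma_i^z\delta(x-x_i)$. Our second result is that, for $\Omega>0$,

$$
\Delta\ge2\Omega\quad(c'<c),\qquad \Delta=2\Omega\quad(c'=c),\qquad \Delta<2\Omega\quad(c'>c). \tag{3}
$$

The derivation uses a standard fact about scalar Schrödinger operators. At $\Omega=0$ and fixed populations, each coordinate can be given a fixed component label. The ground state is then nondegenerate, continuous and strictly positive, also where particles coincide. Indeed, division by the local factor $\exp(\sum_{i<j}c_{ij}|x_i-x_j|/2)$ removes the δ-functions. It leaves an elliptic equation with locally bounded coefficients, to which the Harnack inequality applies.

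We first rewrite the interaction. Treat the $n=N_1+N_2$ particles of the first two components as carrying isospin 1/2. Any other particles couple to both isospin states equally, so they only supply additional coordinates. Put

$$
X_{ij}=\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y,\qquad Z_{ij}=\sigma_i^z\sigma_j^z .
$$

At $x_i=x_j$ a Bose wave function is symmetric in the isospins $i$ and $j$, so $X_{ij}+Z_{ij}=1$ there. On Bose states we therefore have

$$
2c_{ij}\,\delta(x_i-x_j)=(c+c'+\epsilon Z_{ij})\,\delta(x_i-x_j)=(2c-\epsilon X_{ij})\,\delta(x_i-x_j). \tag{4}
$$

For $\epsilon\ge0$, $H$ is thus the restriction to Bose states of an operator of the form

$$
\mathcal H=K-\sum_{i<j}\big[a_{ij}(x)X_{ij}+b_{ij}(x)Z_{ij}\big]-\Omega\sum_i\sigma_i^x,\qquad |b_{ij}|\le a_{ij}, \tag{5}
$$

with $a_{ij}=\epsilon\,\delta(x_i-x_j)$ and $b_{ij}=0$. The operator $K$ is a scalar Schrödinger operator, so $e^{-tK}$ preserves positivity [17]. We let $\mathcal H$ act on all functions with values in $(\mathbb C^2)^{\otimes n}$. Bose states remain Bose states under $e^{-t\mathcal H}$. Below, $a_{ij}$ and $b_{ij}$ may be bounded functions, or multiples of $\delta(x_i-x_j)$ by smooth functions with bounded derivatives.

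The exchange terms in (5) preserve a zero-free region. To an isospin vector $v=\sum_Av_A|A\rangle$, where $A$ is the set of down isospins, associate the polynomial

$$
f_v(z)=\sum_Av_A\prod_{i\in A}z_i .
$$

Let $D$ be an open half-plane with $0$ on its boundary, and call

$$
G=\exp\big[\tau(aX_{ij}+bZ_{ij})\big],\qquad \tau\ge0,\quad |b|\le a,
$$

an exchange factor. Then

$$
f_v\ne0\ \text{ on } D^n\quad\Longrightarrow\quad f_{Gv}\ne0\ \text{ on } D^n . \tag{6}
$$

This is a form of the Suzuki–Fisher property [12], and we include the short verification. Since $G$ conserves $|A|$, it commutes with a common rotation of all $z_k$, and we may take $D$ to be the upper half-plane. We use Theorem 1.1 of Borcea and Brändén [18]. It states that a linear map $T$ on polynomials of degree at most one in each variable sends every polynomial without zeros in $D^n$ to another such polynomial or to zero, provided that $T[\prod_k(z_k+y_k)]$ has no zeros for $(z,y)\in D^{2n}$.

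The map $G$ multiplies $1$ and $z_iz_j$ by $\alpha$, sends $z_i$ to $\beta z_i+\gamma z_j$, and acts likewise on $z_j$, where

$$
\alpha=e^{\tau b},\qquad \beta=e^{-\tau b}\cosh2\tau a,\qquad \gamma=e^{-\tau b}\sinh2\tau a .
$$

Apart from the factors $z_k+y_k$ with $k\ne i,j$, the polynomial to be tested is the quadratic form

$$
Q=\alpha(z_iz_j+y_iy_j)+\beta(z_iy_j+z_jy_i)+\gamma(z_iy_i+z_jy_j).
$$

Its Hessian has eigenvalues $\alpha+\beta+\gamma$, $\alpha-\beta-\gamma$, $\beta-\alpha-\gamma$ and $\gamma-\alpha-\beta$. For $|b|\le a$ only the first is positive.

Now evaluate $Q$ at $p+iq$, with $p$ real and all entries of $q$ positive, so that $Q(q)>0$. If the imaginary part vanishes, then $p$ is $Q$-orthogonal to $q$, and the signature forces $Q(p)\le0$. The real part $Q(p)-Q(q)$ is then negative. Hence $Q\neq0$ on $D^4$. As $G$ is invertible, (6) follows.

The motion of the particles adds such polynomials together, which can create zeros. It does, however, respect convex cones. Let $\mathcal S$ be a set of real vectors that is mapped into itself by all exchange factors and by the Rabi factors $\exp(\tau\Omega\sum_i\sigma_i^x)$. Let $\mathcal C$ be the closed convex cone generated by $\mathcal S$. Then, for $t\ge0$,

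$$
\Psi(x)\in\mathcal C\ \text{ a.e.}\quad\Longrightarrow\quad (e^{-t\mathcal H}\Psi)(x)\in\mathcal C\ \text{ a.e.} \tag{7}
$$

To see this, write $\mathcal C$ as an intersection of countably many half-spaces $\ell\ge0$, with $\ell$ linear. The operator $e^{-\tau K}$ commutes with each $\ell$ and preserves positivity, so it preserves the condition in (7). The exchange and Rabi factors preserve it at each $x$. The condition is closed under $L^2$ limits, so the Trotter product formula gives (7) for bounded $a_{ij}$ and $b_{ij}$.

For contact exchange, replace the δ-function in $a_{ij}$ and $b_{ij}$ by a nonnegative mollifier of width $d$. In one dimension this changes the quadratic form by at most $\mathrm{const}\cdot\sqrt d\,\|\Psi\|_{H^1}^2$. The semigroups therefore converge as $d\to0$, and (7) holds in the limit.

We now derive the ordering. Put $\Omega=0$, and let $E_M$ be the lowest energy with $M$ down isospins, at fixed $n$ and fixed populations of the other components. Equation (2) is the statement $E_M<E_{M-1}$ for $1\le M\le n/2$.

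Take for $\mathcal S$ the vectors $v$ that have nonnegative entries, are invariant under the flip of all isospins, and satisfy $f_v\neq0$ when all variables lie in the upper half-plane. Exchange factors preserve all three properties. For $v\in\mathcal S$, the real polynomial

$$
f_v(z,\dots,z)=\sum_{M=0}^n p_M(v)\,z^M,\qquad p_M(v)=\sum_{|A|=M}v_A,
$$

has only real zeros. By Newton's inequalities its nonnegative coefficients form a unimodal sequence. Flip invariance gives $p_M=p_{n-M}$, and so

$$
p_{M-1}(v)\le p_M(v),\qquad 1\le M\le n/2 . \tag{8}
$$

These inequalities are linear in $v$. Unlike the reality of the zeros, they hold on all of $\mathcal C$.

Let $|D_M\rangle=\sum_{|A|=M}|A\rangle$, and let $\phi(x)>0$ be symmetric and square integrable. The vector $\sum_M|D_M\rangle$ has polynomial $\prod_i(1+z_i)$ and lies in $\mathcal S$. Apply (7) to $\phi\sum_M|D_M\rangle$, multiply (8) by $\phi$, and integrate over $x$. Since $M$ is conserved, the result is

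$$
\langle\phi D_{M-1}|e^{-t\mathcal H}|\phi D_{M-1}\rangle\le\langle\phi D_M|e^{-t\mathcal H}|\phi D_M\rangle . \tag{9}
$$

Because $a_{ij}\ge0$, taking absolute values of the entries of a wave function does not raise its energy. Each sector therefore has a nonnegative Bose ground state, which overlaps $\phi D_M$. Letting $t\to\infty$ in (9) gives

$$
E_M\le E_{M-1},\qquad 1\le M\le n/2 . \tag{10}
$$

This holds for every Bose-symmetric operator of the form (5), including those with position-dependent couplings.

That freedom yields the strict inequality. Let $\epsilon>0$, and let $\Psi_M$ be the normalized positive ground state in sector $M$. At a point $x^*$ where all particles coincide, Bose symmetry makes $\Psi_M(x^*)$ a positive multiple of $|D_M\rangle$. In that isospin state every $X_{ij}$ has mean value

$$
\xi_M=\frac{4M(n-M)}{n(n-1)},
$$

and $\xi_{M-1}<\xi_M$ for $M\le n/2$. Choose $\theta$ strictly between these two values, and put

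$$
Y=\eta(x)\sum_{1\le i<j\le n}\delta(x_i-x_j)\,(X_{ij}-\theta),
$$

where $\eta$ is smooth and symmetric, $0\le\eta\le1$, and $\eta(x^*)>0$. If $\eta$ is supported close enough to $x^*$, continuity of the ground states gives

$$
\langle Y\rangle_M>0>\langle Y\rangle_{M-1}.
$$

For $0<s<\epsilon$, the operator $\mathcal H+sY$ is again of the form (5), with $a_{ij}=(\epsilon-s\eta)\,\delta(x_i-x_j)$ and the scalar term absorbed into $K$. Its sector energies $E_M(s)$ therefore obey (10). Nondegenerate perturbation theory in sector $M$ and the variational principle in sector $M-1$ give

$$
E_M+s\langle Y\rangle_M+O(s^2)=E_M(s)\le E_{M-1}(s)\le E_{M-1}+s\langle Y\rangle_{M-1}.
$$

For small $s$ this implies $E_M<E_{M-1}$, which proves (2).

The ferromagnetic multiplet of [4] is thus resolved completely by any $\epsilon>0$. For two components the levels rise strictly with $|N_1-N_2|$, and they never cross as the trap or the couplings are varied within $c'<c$. For $c'>c$, on the other hand, a mixed sector differs from a fully polarized one by a repulsive term with strictly positive mean value. The ground states are then fully polarized.

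We turn to the excitations in a Rabi field, with $r=2$, $n=N$ and $\epsilon\ge0$. Expand $v$ in eigenstates $|B\rangle_x$ of the $\sigma_i^x$, where $B$ is the set of isospins with $\sigma^x=-1$, and write $|+\rangle=|\emptyset\rangle_x$. The corresponding polynomial is

$$
F_v(w)=\sum_B{}_x\langle B|v\rangle\prod_{i\in B}w_i
=2^{-N/2}\prod_i(1+w_i)\;f_v\Big(\frac{1-w_1}{1+w_1},\dots,\frac{1-w_N}{1+w_N}\Big).
$$

It has no zeros in the open unit polydisc exactly when $f_v$ has none in the product of right half-planes. By (6), exchange factors preserve this property. The vector $v$ is even or odd under $R$ exactly when $F_v$ is even or odd under $w\to-w$.

We compare an odd vector with an even one that follows the same motion of the particles. Let $\mathcal S$ now be the set of pairs $(u,v)$ of real vectors, $u$ even and $v$ odd, such that $F_u(0)>0$ and

$$
F_u(w)+\zeta F_v(w)\ne0\qquad\text{for all } |\zeta|<1,\ |w_i|<1. \tag{11}
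$$

Equivalently, $F_u\ne0$ and $|F_v/F_u|\le1$ on the polydisc.

An exchange factor acting on both vectors preserves their parities. It preserves (11), by (6) applied to $u+\zeta v$. It also preserves the sign of $F_u(0)$, which is real, nonzero and continuous in $\tau$.

A Rabi factor replaces $F(w)$ by $e^{N\Omega\tau}F(\lambda w)$, with $\lambda=e^{-2\Omega\tau}$. The ratio $F_v/F_u$ is holomorphic, bounded by one, and zero at the origin because it is odd. The Schwarz lemma on each complex line through the origin gives

$$
|F_v(\lambda w)/F_u(\lambda w)|\le\lambda .
$$

Hence the pair remains in $\mathcal S$ even if, after the Rabi factor, $v$ is multiplied by $e^{2\Omega\tau}$. The proof of (7) therefore applies to pairs evolving under $\mathcal H\oplus(\mathcal H-2\Omega)$.

It remains to find a convex inequality on $\mathcal S$. For $w$ in the polydisc, $s\mapsto F_u(sw)$ has degree at most $N$ and no zeros with $|s|\le1$. Factorizing it gives $|F_u(w)|\le2^NF_u(0)$. Parseval's identity on the torus $|w_i|=1$ then yields

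$$
\|v\|\le\sup|F_v|\le2^N\langle+|u\rangle . \tag{12}
$$

The inequality between the two outer terms defines a closed convex cone, so it holds on $\mathcal C$.

Let $\Psi_-$ be a real, normalized, odd Bose eigenfunction with energy $E_-$, and let $E_g$ be the ground-state energy. Put $\phi(x)=2^{N/2}\|\Psi_-(x)\|$, which is a symmetric function. On the polydisc, the Cauchy–Schwarz inequality gives $|F_{\Psi_-(x)}|\le\phi(x)$. Thus $(\phi(x)|+\rangle,\Psi_-(x))\in\mathcal C$ for almost every $x$. Evolving this pair, squaring (12) and integrating over $x$, we obtain

$$
e^{-t(E_--2\Omega)}\le2^N\big\|e^{-tH}\phi|+\rangle\big\|\le2^{3N/2}e^{-tE_g}.
$$

The prefactor does not depend on $t$. Letting $t\to\infty$ gives $E_-\ge E_g+2\Omega$, so $\Delta\ge2\Omega$ for $c'\le c$. In particular, every ground state is even.

The other two statements in (3) follow from a sum rule. Let $\Psi_g$ be an even ground state, and let $O=\sum_ih(x_i)\sigma_i^z$, with $h$ real, bounded and Lipschitz. Then $O\Psi_g$ is odd. Since $O$ commutes with the interaction in (1), the double commutator gives

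$$
\Delta\,\langle O^2\rangle\le\langle O(H-E_g)O\rangle=\sum_i\big\langle h'(x_i)^2+2\Omega\,h(x_i)^2\sigma_i^x\big\rangle . \tag{13}
$$

Take $c'\ge c$ and $h=1$. If there is an odd ground state, then $\Delta=0$, which by the above is possible only for $c'>c$. Otherwise, note that the term $\epsilon Z_{ij}\delta(x_i-x_j)$ has nonpositive matrix elements in the $\sigma^x$ basis. We can therefore choose $\Psi_g$ nonnegative in that basis. Then $\langle Z_{ij}\rangle\ge0$, so $\langle O^2\rangle\ge N$, and (13) gives

$$
\Delta\le\frac{2\Omega}{N}\sum_i\langle\sigma_i^x\rangle\le2\Omega .
$$

This proves equality at $c'=c$. For $c'>c$ the last inequality is strict. If it were not, $\Psi_g$ would be $|+\rangle$ times a scalar ground state, which is positive at contact. The term $\epsilon Z_{ij}\delta(x_i-x_j)$ connects such a state to states with two reversed isospins, so it cannot be an eigenstate. This completes the proof of (3).

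Two particles provide a simple check. Let $e(c)$ be the scalar ground-state energy. At $\Omega=0$ we have $E(2,0)=e(c)$ and $E(1,1)=e(c')$, in agreement with (2). The Rabi term annihilates both odd isospin states, and the lowest odd level is $e(c)$. The scalar ground state times $|+\rangle$ has mean energy $e(c)-2\Omega-\epsilon\langle\delta(x_1-x_2)\rangle$. Hence $\Delta\ge2\Omega+\epsilon\langle\delta(x_1-x_2)\rangle$. For many weakly interacting particles at density $\rho$, mean-field theory predicts $\Delta=2\sqrt{\Omega(\Omega+\epsilon\rho)}$ in the paramagnetic phase [9]. Equation (3) shows that the change of sign of $\Delta-2\Omega$ is not shifted by quantum fluctuations or by a trap.

The gap also controls the fluctuations of the mixture. For $c'\le c$ and $\Omega>0$, (3) and (13) give

$$
\langle O^2\rangle\le\sum_i\Big\langle h(x_i)^2+\frac{h'(x_i)^2}{2\Omega}\Big\rangle .
$$

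On a ring, the choices $h=\cos qx$ and $h=\sin qx$ bound the isospin structure factor at every allowed $q$:

$$
\frac1N\Big\langle\Big|\sum_ie^{iqx_i}\sigma_i^z\Big|^2\Big\rangle\le1+\frac{q^2}{2\Omega}. \tag{14}
$$

The bound is independent of $N$, of the density and of the couplings. At any fixed $\Omega>0$, it excludes both spontaneous population imbalance and macroscopic separation of the components in the ground state. At $q=0$ it gives $\langle(N_1-N_2)^2\rangle\le N$.

Without the Rabi field, (2) identifies the lowest odd excitation. For even $N$ and $c'<c$,

$$
\Delta=E_{N/2-1}-E_{N/2}>0 . \tag{15}
$$

The odd combination of the ground states with $M=N/2\pm1$ gives the upper bound on $\Delta$. For the lower bound we use a rotation of the kind applied to the XY model in [19]. Choose the basis in which $\sigma^x$ is diagonal and $\sigma^y$ has off-diagonal entries $+1$. By (4), a lowest odd state can be taken nonnegative in this basis. Adding its image under $R'=\prod_i\sigma_i^y$ gives a lowest odd state with $RR'=-1$. But $RR'=i^N\prod_i\sigma_i^z$ equals $+1$ in the sector $M=N/2$. The state therefore has no part in that sector, and (2) gives (15).

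The dimension entered the proofs only through the meaning of the δ-function. Replace the line by a finite connected graph, the kinetic energy by hopping with nonpositive off-diagonal elements, and $\delta$ by the Kronecker symbol. Then (2), (3) and (15) hold for the resulting Bose–Hubbard model, with the same proofs.

The weak ordering (10) also covers spin-$F$ bosons with an interaction $c_2\,\delta(x_i-x_j)\,\mathbf F_i\cdot\mathbf F_j$, $c_2\le0$, and a quadratic Zeeman energy $q_Z(F^z)^2$, $q_Z\ge0$. Represent each spin by $2F$ symmetrized isospins. The interaction is then of the form (5) with $a=b$, and the Zeeman term is of that form with $b=0$, by the identity used in (4). The lowest energy is therefore nondecreasing in the absolute magnetization.

The monotonicity in (2) cannot be strengthened to the convexity that holds for localized spins [13]. Take four particles on four sites, at first without hopping. Choose $U$ so that the configurations with all particles on one site have energy $\epsilon(N_1-N_2)^2/2$, those with all particles apart have energy $3\epsilon$, and all others lie above $8\epsilon$. For $|N_1-N_2|=0,2,4$ the lowest energies are $0$, $2\epsilon$ and $3\epsilon$. This sequence is not convex, and it remains so for weak hopping.

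In conclusion, the isospin ferromagnet of [4] lies exactly on the boundary of a region $c'<c$ in which all population sectors are strictly ordered and a Rabi field opens an isospin gap of at least $2\Omega$. Neither integrability nor translation invariance is needed.

Since the trap is arbitrary, (3) and (14) can be tested by isospin spectroscopy and by population-noise measurements in confined gases. The proofs do require equal masses, a common trap and equal intra-component couplings. We have not shown that the first inequality in (3) is strict for $N>2$. We also have no quantitative lower bound on the level spacings in (2). A bound of order $1/N$ for the smallest spacing would be the natural next step, as it would correspond to a finite isospin susceptibility without a Rabi field.
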